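\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Spec}{\mathrm{Spec}\:}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Finite subgroups and torsors over affine curves]{Finite subgroups and torsors of algebraic groups over the coordinate rings of affine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramenko, Rapinchuk, and Rapinchuk showed that for a reductive group $G$ over a field $k$ of characteristic zero, the finite subgroups of $G(k[t])$ can be conjugated into $G(k)$, and hence form finitely many conjugacy classes if $k$ is $p$-adic. We replace the line by an arbitrary smooth affine curve $C$. First, we extend their conjugacy theorem to pointed non-hyperbolic curves, and prove that over a $p$-adic field, the finiteness statement holds for all $G$ exactly when $C$ is not hyperbolic. In positive genus we determine all $G$ for which it holds, and we show that it is true for every $C$ and $G$ if one conjugates by $G(k(C))$. Second, we prove that over a local field of characteristic zero, the torsors under any smooth affine group scheme over $C$ have only finitely many generic fibers. This settles the finiteness conjecture for groups with good reduction, and the properness of the global-to-local map, for curves over such fields.
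\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

In 1880, Jordan deduced from the reduction theory of quadratic forms that $\mathrm{GL}_n(\mathbb{Z})$ has only finitely many conjugacy classes of finite subgroups. Some eighty years later, the work of Borel and Harish-Chandra \cite{BHC} led to this property, called (FC) in \cite{ARR}, for all arithmetic groups. Much less is known when $\mathbb{Z}$ is replaced by the coordinate ring of a curve over an infinite field. Abramenko, Rapinchuk, and Rapinchuk \cite{ARR} used Bruhat--Tits buildings to treat the affine line, and asked what becomes of (FC), and of the finiteness of Galois cohomology, for other $p$-adic curves. The purpose of this paper is to answer these questions. In place of buildings, we work with torsors over the complete curve and its ramified covers.

Throughout, $k$ is a field of characteristic 0, and $C$ is a smooth geometrically connected affine $k$-curve with function field $K$ and smooth completion $X$. The points of $X \setminus C$ are the \emph{points at infinity}. The curve $C$ is \emph{hyperbolic} unless $C_{\bar{k}}$ is isomorphic to $\mathbb{A}^1$ or $\mathbb{A}^1 \setminus \{0\}$. Reductive groups are connected, a $p$-adic field is a finite extension of $\mathbb{Q}_p$, and a local field is $\mathbb{R}$, $\mathbb{C}$, or a $p$-adic field.

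First, we consider finite subgroups. By \cite[Theorem 1.1]{ARR}, if $G$ is reductive, then each finite subgroup of $G(k[t])$ has a conjugate inside $G(k)$. This is contained in the following statement, since the multiplication map $[n]$ is an automorphism of $\mathbb{G}_a$.

\begin{thm}\label{T:conj}
Let $G$ be a linear algebraic $k$-group, and let $C$ be $\mathbb{G}_a$ or a one-dimensional $k$-torus. For every finite subgroup $\Psi \subset G(k[C])$, there is $n \geq 1$ such that the pullback of $\Psi$ under $[n] \colon C \to C$ is conjugate in $G(k[C])$ to a subgroup of $G(k)$.
\end{thm}

The involution $\left(\begin{smallmatrix} 0 & 1 \\ t & 0 \end{smallmatrix}\right)$ of $\mathrm{PGL}_2(k[t,t^{-1}])$ shows that one cannot always take $n = 1$. For $p$-adic $k$, property (FC) was proved for $G(k[t])$ in \cite[Theorem 4.4]{ARR}, and recently for $\mathrm{PGL}_2(k[t,t^{-1}])$ by Rapinchuk, Rapinchuk, and Roy \cite{RRR}. Our main result on finite subgroups covers all curves.

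\begin{thm}\label{T:FC}
Let $G$ be a reductive group over a $p$-adic field $k$.
\begin{enumerate}
\item If $C$ is not hyperbolic, then $G(k[C])$ has {\rm (FC)}.
\item If $X$ has positive genus, then $G(k[C])$ has {\rm (FC)} if and only if $[G,G]$ is anisotropic over the residue field of every point at infinity.
\item If $C$ is hyperbolic and $X$ has genus zero, then {\rm (FC)} fails for $\mathrm{PGL}_m(k[C])$ for some $m$.
\item For every $C$, the finite subgroups of $G(k[C])$ lie in finitely many $G(K)$-conjugacy classes.
\end{enumerate}
In particular, $G(k[C])$ has {\rm (FC)} for all reductive $G$ if and only if $C$ is not hyperbolic.
\end{thm}

Second, we consider cohomology. It is observed in \cite[\S 1]{ARR} that by the theorems of Raghunathan--Ramanathan \cite{RagRam} and Chernousov--Gille--Pianzola \cite{CGP}, the set $H^1(\Ga(\bar{k}/k), G(\bar{k}[C]))$ is finite when $k$ is local and $C$ is $\mathbb{A}^1$ or $\mathbb{A}^1 \setminus \{0\}$. The question raised there about other curves has the following answer.

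\begin{thm}\label{T:coh}
Let $k$ be a $p$-adic field. The set $H^1(\Ga(\bar{k}/k), G(\bar{k}[C]))$ is finite for all reductive $k$-groups $G$ if and only if $C$ is not hyperbolic.
\end{thm}

Here too, finiteness is restored at the generic point. This is the hardest result of the paper, and it is the source of Theorem \ref{T:FC}(4).

\begin{thm}\label{T:gen}
Let $k$ be a local field of characteristic 0. For every $C$ and every smooth affine group scheme $\mathscr{G}$ over $C$, the map $H^1(C, \mathscr{G}) \to H^1(K, \mathscr{G})$ has finite image.
\end{thm}

\begin{cor}\label{C:good}
Let $k$ be a local field of characteristic 0, and let $v$ run through the closed points of $C$.
\begin{enumerate}
\item A reductive $K$-group has, up to isomorphism, only finitely many $K$-forms with good reduction at all $v$.
\item For every linear algebraic $K$-group $G$, the map $H^1(K,G) \to \prod_v H^1(K_v, G)$ has finite fibers.
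\end{enumerate}
\end{cor}

Both assertions have been conjectured for all $k$ of Serre's type (F); see \cite{RR-survey} and \cite[\S 1]{IR}. The first was known for particular classes, such as inner forms of type $\mathsf{A}$, spinor groups, certain unitary groups, type $\mathsf{G}_2$, and groups of type $\mathsf{F}_4$ split by a quadratic extension (see \cite{CRR}, \cite{Sri}, and the account in \cite{IR}). The second was known for tori \cite{RR-tori} and some other special classes. The proofs for simple groups rely on cohomological invariants. Ours uses none, and applies equally to type $\mathsf{E}_8$. It combines a bound on degrees with a rigidity theorem over henselian valuation rings, which we apply to an ultrapower of $k$.

Two points are left open. The ultrapower argument needs local compactness, so we do not obtain Theorem \ref{T:gen} for all fields of type (F). Also, for a hyperbolic curve of genus zero, we do not list the individual groups $G$ for which $G(k[C])$ has (FC).

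\section{Torsors over a curve and its covers}\label{S:tors}

In this section, $k$ is any field of characteristic 0, and $H$ is a linear algebraic $k$-group whose identity component is reductive.

\vskip1mm

\noindent {\bf 2.1. Extending torsors to infinity.} The first lemma is due to Chernousov, Gille, and Reichstein \cite{CGR} (see also \cite{LA}). We recall the argument since we need disconnected groups over non-closed fields.

\begin{lemma}\label{L:S}
There is a finite $k$-subgroup $S \subset H$ such that $H^1(F,S) \to H^1(F,H)$ is surjective for every field $F \supset k$.
\end{lemma}
\begin{proof}
Let $T$ be a maximal $k$-torus of $H$, let $N$ be its normalizer, and set $W = N/T$. Every twisted form of $H$ has a maximal torus, so every $H$-torsor over $F$ reduces to $N$. By \cite[Theorem 1.1]{Brion}, we have $N = S_0T$ for a finite $k$-subgroup $S_0$. If $m$ kills $S_0 \cap T$, then $N/T[m] = (T/T[m]) \rtimes W$.

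Let $c$ be $|W|$ times the degree of a splitting field of $T$. A twist of $T/T[m]$ by a $W$-torsor over $F$ is split by an \'etale algebra of degree $c$, so its $H^1$ is killed by $c$. The map $T/T[m] \to T/T[mc]$ can be identified with multiplication by $c$. Hence the image in $H^1(F, N/T[mc])$ of any class in $H^1(F,N)$ comes from the subgroup $W$, and we can take $S = S_0 \cdot T[mc]$.
\end{proof}

Fix such an $S$ and set $n = |S(\bar{k})|$. Call a finite Galois extension $L/K$ \emph{admissible} if its ramification indices at all points at infinity are divisible by $n$. An example is the Galois closure of $K(f^{1/n})$, where $f$ is a uniformizer at all these points. We write $\Gamma = \Ga(L/K)$ and let $\pi \colon Y \to X$ be the normalization of $X$ in $L$. The curve $Y$ need not be geometrically connected. The next lemma uses a device familiar from the theory of parahoric bundles \cite{BS}.

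\begin{lemma}\label{L:ext}
If $L/K$ is admissible, then for every $H$-torsor $E$ over $C$, the $\Gamma$-equivariant torsor $\pi^*E$ extends to a $\Gamma$-equivariant $H$-torsor over $Y$.
\end{lemma}
\begin{proof}
The generic fiber $E_K$ is induced from an $S$-torsor $E'$, whose ramification indices divide $n$. By Abhyankar's Lemma, $E'_L$ is unramified at the points of $Y$ above infinity. So its normalization is a $\Gamma$-equivariant $S$-torsor over the semilocal ring of $Y$ at these points. We glue the induced $H$-torsor to $\pi^*E$ along the generic point.
\end{proof}

\noindent {\bf 2.2. Non-hyperbolic curves.} For $\mathbb{A}^1$ and $\mathbb{A}^1 \setminus \{0\}$, the following is known from \cite{RagRam} and \cite{CGP}. We need the twisted forms as well.

\begin{prop}\label{P:torus}
If $C$ is not hyperbolic, then every reductive group scheme $\mathscr{G}$ over $C$ has a maximal torus.
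\end{prop}
\begin{proof}
We may assume that $\mathscr{G}$ is adjoint. It is then the twist of a split adjoint group $G_0$ by a torsor under $H = \mathrm{Aut}(G_0)$. Either $k[C] = k[t]$, or $\bar{k}[C] = \bar{k}[t,t^{-1}]$ and the Galois conjugates of $t$ have the form $ct^{\pm 1}$. In both cases $\bar{k}(t^{1/n})$ is Galois over $K$, so it contains the Galois closure $L$ of $K(t^{1/n})$, and $L$ is admissible. By Lemma \ref{L:ext}, the pullback of $\mathrm{Lie}(\mathscr{G})$ extends to a $\Gamma$-equivariant bundle $\mathfrak{g}$ of semi-simple Lie algebras over $Y$.

Set $\mathfrak{a} = H^0(Y, \mathfrak{g})^{\Gamma}$. Let $\Delta$ be the coefficient of the characteristic polynomial of $\mathrm{ad}$ whose nonvanishing defines regular semi-simple elements. For $x \in \mathfrak{a}$, we have $\Delta(x) \in H^0(Y, \cO_Y)^{\Gamma} = k$. If $\Delta(x) \neq 0$, then $x$ descends to an everywhere regular semi-simple section of $\mathrm{Lie}(\mathscr{G})$, whose centralizer is a maximal torus. As $k$ is infinite, it suffices to show that the polynomial $\Delta$ is nonzero on $\mathfrak{a} \otimes \bar{k}$.

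The curve $Y_{\bar{k}}$ is a disjoint union of projective lines permuted transitively by $\Gamma$. The stabilizer of one of them is a cyclic group $\langle \sigma \rangle$ fixing a point $y$, and $\mathfrak{a} \otimes \bar{k} = H^0(\mathbb{P}^1, \mathfrak{g})^{\sigma}$. An $H$-torsor over $\mathbb{P}^1_{\bar{k}}$ reduces to $G_0$, and so by \cite{Groth} is induced from $\cO(1)$ by a cocharacter. Thus the image $\mathfrak{p}$ of $H^0(\mathbb{P}^1, \mathfrak{g})$ in the fiber $\mathfrak{g}_y$ is a $\sigma$-stable parabolic subalgebra. By averaging, $\mathfrak{a} \otimes \bar{k}$ maps onto $\mathfrak{p}^{\sigma}$. An automorphism of finite order of the corresponding parabolic subgroup preserves a Borel subgroup and a maximal torus in it \cite[Theorem 7.5]{Stein}. The sum of the associated positive coroots is a regular semi-simple element of $\mathfrak{p}^{\sigma}$, as required.
\end{proof}

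\noindent {\bf 2.3. Deformations.} Let $\mathscr{G}$ be a smooth affine group scheme over $X$ with Lie algebra $\mathfrak{g}$. We use the following facts from \cite[Proposition 1]{Hein} and its proof. The $\mathscr{G}$-torsors over $X$ form a smooth algebraic $k$-stack $\Bun_{\mathscr{G}}$ whose diagonal is representable by schemes. Suppose that $\Sigma$ is a smooth $k$-scheme, that a morphism $\Sigma \to \Bun_{\mathscr{G}}$ takes $s \in \Sigma(k)$ to the trivial torsor, and that the Kodaira--Spencer map $T_s\Sigma \to H^1(X, \mathfrak{g})$ is surjective. Then the morphism is smooth after shrinking $\Sigma$ around $s$. We call the result a \emph{versal family}.

For a closed point $x$, the curve $X \setminus \{x\}$ is affine. So taking polar parts at $x$ maps both $\mathfrak{g}(K)$ and $\mathfrak{g}(K_x)$ onto $H^1(X, \mathfrak{g})$.

For reductive group schemes, statements like part (2) below were proved by Gille, Parimala, and Suresh \cite{GPS}; see also \cite{BrSc}. We have to allow non-reductive fibers.

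\begin{lemma}\label{L:def}
{\rm (1)} There is a versal family that is Zariski-locally trivial on $X \times \Sigma$.

\noindent {\rm (2)} Let $\cO$ be a henselian local $k$-algebra with residue field $k$. A $\mathscr{G}$-torsor over $X_{\cO}$ that is trivial on the closed fiber is Zariski-locally trivial.
\end{lemma}
\begin{proof}
(1): The group $\mathscr{G}_K^{\circ}$ is unirational \cite[Theorem 18.2]{Borel}. By generic smoothness and translation, there is a $K$-morphism $\phi$ from a neighborhood of $0$ in some $\mathbb{A}^m_K$ to $\mathscr{G}_K$ such that $\phi(0) = 1$ and $d\phi_0$ is surjective. Fix a closed point $x \in X$, and choose $u_1, \ldots, u_r \in K^m$ so that the polar parts at $x$ of the elements $\xi_i = d\phi_0(u_i)$ span $H^1(X, \mathfrak{g})$. Then
$$
g = \phi(a_1u_1 + \cdots + a_ru_r)
$$
is a section of $\mathscr{G}$ over the complement of a closed set $D \subset X \times \mathbb{A}^r$ whose fiber over $0$ is finite. We may assume that $D$ contains $\{x\} \times \mathbb{A}^r$.

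Being proper, $D$ is finite over a neighborhood of $0$. Hence over some \'etale neighborhood $(\Sigma, s)$ of $0$ with $k(s) = k$, it becomes a disjoint union of closed sets $D_1$ and $D_2$, where the fiber of $D_1$ over $s$ is $\{x\}$. Use $g$ to glue the trivial torsors over the complements of $D_1$ and $D_2$. At $s$ we have $g = 1$ and $\partial g/\partial a_i = \xi_i$, so this gives a versal family.

(2): The torsor defines a morphism $\Spec \cO \to \Bun_{\mathscr{G}}$. Its fiber product with the family in (1) is a smooth $\cO$-scheme with a $k$-point in the closed fiber. This point lifts to an $\cO$-point, so the torsor is a pullback of that family.
\end{proof}

\noindent {\bf 2.4. Curves over valuation rings.} Let $\cO \supset k$ be a valuation ring of arbitrary rank, with residue field $k$, fraction field $F$, and valuation $v$. If $A$ is an integral $k$-algebra with basis $(e_i)$, then $v(\sum e_i \otimes c_i) = \min v(c_i)$ is multiplicative on $A \otimes_k F$. So this ring is a domain, and we obtain the \emph{Gauss valuation} of its fraction field, which has the same value group as $F$.

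In particular, let $Y$ be a smooth connected projective $k$-curve. The local ring $\cO_{\eta}$ of $Y_{\cO}$ at the generic point of the closed fiber is the Gauss valuation ring of $F(Y)$, and
\begin{equation}\label{E:hartogs}
A \otimes \cO = (A \otimes F) \cap \cO_{\eta}
\end{equation}
for each nonempty affine open $\Spec A \subset Y$. The next lemma is a form of the purity theorem of Colliot-Th\'el\`ene and Sansuc \cite[Th\'eor\`eme 6.13]{CTS}, extended to valuation rings by Guo and Liu \cite{GL}. We include a proof of this form.

\begin{lemma}\label{L:pur}
The category of $H$-torsors over $Y_{\cO}$ is equivalent, by restriction, to the category of triples consisting of an $H$-torsor over $Y_F$, an $H$-torsor over $\cO_{\eta}$, and an isomorphism between them over $F(Y)$.
\end{lemma}
\begin{proof}
By (\ref{E:hartogs}), compatible sections over $Y_F$ and $\cO_{\eta}$ of an affine $Y_{\cO}$-scheme come from a unique section over $Y_{\cO}$. This gives full faithfulness. Since $\mathrm{GL}_d/H$ is affine for any embedding $H \subset \mathrm{GL}_d$, it also reduces essential surjectivity to the case of vector bundles.

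So let $V$ be a vector bundle of rank $d$ on $Y_F$, and let $\Lambda$ be an $\cO_{\eta}$-lattice in its generic fiber. For $\Spec A \subset Y$, set $B = A \otimes \cO$ and $M = V(A \otimes F) \cap \Lambda$. Every nonzero element of $A \otimes F$ is the product of an element of $F^{\times}$ and an element of $B \cap \cO_{\eta}^{\times}$. It follows that the modules $M$ form a quasi-coherent sheaf on $Y_{\cO}$ that restricts to $V$ and $\Lambda$. For the same reason, finitely many elements of $V^{\vee}(A \otimes F) \cap \Lambda^{\vee}$ generate both $V^{\vee}(A \otimes F)$ and $\Lambda^{\vee}$. If $M'$ is their $B$-span, then $M = \mathrm{Hom}_B(M', B)$ by (\ref{E:hartogs}).

A finitely generated $B$-module that is flat over $\cO$ is finitely presented \cite[Tag 053E]{Stacks}. Applying this to $M'$, we write $M$ as the kernel of a map $B^a \to B^b$. Applying it to the image of this map and then to $M$, we see that $M$ is finitely presented.

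Let $y \in \Spec A$ be a closed point; we may assume that its ideal is generated by one element $z$. Then $B/zB = k(y) \otimes \cO$ is a valuation ring, and the finitely generated module $M/zM \subset \mathrm{Hom}_B(M', B/zB)$ is torsion-free over it, hence free. Tensoring with $F$ shows that its rank is $d$. So $M$ is generated by $d$ elements near the point $y$ of the closed fiber, and therefore is free there. By properness, every point of $Y_{\cO}$ specializes to such a $y$.
\end{proof}

\noindent {\bf 2.5. The rigidity theorem.} We now come to the main tool for Theorem \ref{T:gen}.

\begin{thm}\label{T:rig}
Let $\cO \supset k$ be a henselian valuation ring with residue field $k$, fraction field $F$, and divisible value group. For every $H$-torsor $E$ over $C_F$, the class of $E$ in $H^1(F(X), H)$ comes from $H^1(K, H)$.
\end{thm}
\begin{proof}
Choose an admissible $L/K$, and let $\Gamma$ and $Y$ be as in \S 2.1. By Lemma \ref{L:ext}, applied over $F$ with the same $S$, the pullback of $E$ extends to a $\Gamma$-equivariant torsor over $Y_F$.

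The Gauss valuation ring $\cO_{\xi}$ of $F(X)$ has residue characteristic 0 and divisible value group. So its inertia groups are trivial, and every finite \'etale $F(X)$-algebra extends functorially to a finite \'etale $\cO_{\xi}$-algebra. The torsor $E_{F(X)}$ is induced from an $S$-torsor, and therefore extends to $\cO_{\xi}$. The pullback of this extension to $\cO_{\eta}$ is $\Gamma$-equivariant. By Lemma \ref{L:pur}, we obtain a $\Gamma$-equivariant $H$-torsor $\mathscr{E}$ over $Y_{\cO}$ that extends the pullback of $E$. Let $\mathscr{E}_0$ be its closed fiber, and set
$$
\mathscr{G} = \bigl(\mathrm{R}_{Y/X}\, \mathrm{Aut}(\mathscr{E}_0)\bigr)^{\Gamma} \ \ \text{and} \ \ I = \bigl(\mathrm{R}_{Y_{\cO}/X_{\cO}}\, \mathrm{Isom}(\mathscr{E}_0 \times_k \cO, \mathscr{E})\bigr)^{\Gamma}.
$$
These schemes are smooth and affine over $X$ and $X_{\cO}$, respectively. Indeed, both properties are preserved by restriction of scalars along a finite locally free map, and by taking fixed points of a finite group of invertible order \cite[Proposition 3.4]{Edix}.

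The group $\mathscr{G}$ acts simply transitively on the points of $I$ whenever there are any, and $I$ has a section over the closed fiber. The image of $I$ in $X_{\cO}$ is open and contains the closed fiber, so it is all of $X_{\cO}$. Thus $I$ is a $\mathscr{G}$-torsor, and by Lemma \ref{L:def}(2) it has an $F(X)$-point. In other words, $\mathscr{E}$ and $\mathscr{E}_0$ become $\Gamma$-equivariantly isomorphic over $F(Y)$. By Galois descent, $E_{F(X)}$ is the base change of the torsor over $K$ to which $(\mathscr{E}_0)_L$ descends.
\end{proof}

\section{Auxiliary statements}\label{S:aux}

Recall that $k$ is of type (F) if it has finitely many extensions of each degree. Over such a field, $H^1$ of every linear algebraic group is finite \cite[Ch. III, \S 4]{Serre}. If $k$ is local, then $k$ and $k(\!(z)\!)$ are of type (F).

\begin{lemma}\label{L:dev}
Let $k$ be of type {\rm (F)}.

\noindent {\rm (1)} For every finite \'etale group scheme $\mathscr{F}$ over $C$, the set $H^1(C, \mathscr{F})$ is finite.

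\noindent {\rm (2)} Let $\mathscr{N}$ be a normal subgroup of a smooth affine $C$-group $\mathscr{G}$, with finite \'etale quotient. Then $H^1(C, \mathscr{G})$ is the union of the images of $H^1(C, {}_E\mathscr{N}) \to H^1(C, {}_E\mathscr{G}) \simeq H^1(C, \mathscr{G})$ for finitely many $\mathscr{G}$-torsors $E$.
\end{lemma}
\begin{proof}
The set $H^1(C_{\bar{k}}, \mathscr{F})$ is finite because $\pi_1(C_{\bar{k}})$ is topologically finitely generated. Each nonempty fiber of $H^1(C, \mathscr{F}) \to H^1(C_{\bar{k}}, \mathscr{F})$ is the Galois cohomology set of a finite group. This proves (1), and (2) follows by twisting.
\end{proof}

\begin{prop}\label{P:nonhyp}
Let $k$ be of type {\rm (F)} and let $C$ be non-hyperbolic. If $\mathscr{G}$ is an extension of a finite \'etale $C$-group by a reductive one, then $H^1(C, \mathscr{G})$ is finite.
\end{prop}
\begin{proof}
By Lemma \ref{L:dev}(2), we may assume that $\mathscr{G}$ is reductive. By Proposition \ref{P:torus}, $\mathscr{G}$ and all its twists have maximal tori, so every torsor reduces to the normalizer of one fixed maximal torus. Using Lemma \ref{L:dev}(2) again, we may assume that $\mathscr{G}$ is a torus. It is split by a finite \'etale cover of $C$, which we can take to be $\mathbb{A}^1$ or $\mathbb{A}^1 \setminus \{0\}$ over a finite extension of $k$. This cover has trivial Picard group, so its degree $d$ kills $H^1(C, \mathscr{G})$. The latter is then a quotient of the finite group $H^1(C, \mathscr{G}[d])$.
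\end{proof}

Next, let $G$ be a linear algebraic $k$-group with $G^{\circ}$ reductive, and let $\Psi$ be a finite group. Since $H^1(\Psi, \mathrm{Lie}(G)) = 0$ for every linear action, the scheme $\mathrm{Hom}(\Psi, G)_{\bar{k}}$ is the disjoint union of finitely many open $G$-orbits (cf. \cite[Theorem 2.17]{PlRa}). The stabilizers are centralizers of finite groups, so their identity components are reductive. A homomorphism $\rho \colon \Psi \to G(k[C])$ maps the connected curve $C_{\bar{k}}$ to a single orbit, which we call the \emph{type} of $\rho$.

\begin{lemma}\label{L:hom}
{\rm (1)} The centralizer $\mathscr{Z} \subset G \times C$ of $\rho$ is an extension of a finite \'etale $C$-group by a reductive one. For each $\rho'$ of the same type, the transporter from $\rho$ to $\rho'$ is a $\mathscr{Z}$-torsor. Two such homomorphisms are conjugate under $G(k[C])$ (resp., $G(K)$) if and only if their torsors are isomorphic over $C$ (resp., over $K$).

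\noindent {\rm (2)} If $k$ is $p$-adic, then the finite subgroups of $G(k[C])$ have bounded order.
\end{lemma}
\begin{proof}
Orbit maps are smooth, so \'etale-locally on $C$, all homomorphisms of a given type are conjugate to the same constant one. This gives (1). It also shows that evaluation at a closed point $x$ embeds each finite subgroup in $G(k(x)) \subset \mathrm{GL}_d(k(x))$, so (2) follows from \cite[Proposition 4.3]{ARR}.
\end{proof}

\begin{lemma}\label{L:elt}
Let $G$ be an absolutely almost simple simply connected group over a $p$-adic field $k$. There exist a nontrivial $k$-torus $T \subset G$ and an element $\gamma \in T(k)$ of finite order such that $\gamma$ and $T$ have the same fixed vectors in $\mathrm{Lie}(G)$.
\end{lemma}
\begin{proof}
If $G$ is isotropic, a longest relative root $\alpha$ gives a $k$-homomorphism $\mathrm{SL}_2 \to G$ that restricts to $\alpha^{\vee}$ on the diagonal torus \cite[Th\'eor\`eme 7.2]{BT}. The weights of $\mathrm{SL}_2$ on $\mathrm{Lie}(G)$ lie in $[-2,2]$. So we can take the images of an element of order 3 of $\mathrm{SL}_2(\mathbb{Q})$ and of its centralizer.

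Otherwise, $G = \mathrm{SL}_1(D)$ for a division algebra $D$ of degree $d \geq 2$ \cite[Theorem 6.5]{PlRa}. Let $\ell \subset D$ be an unramified maximal subfield, and let $q$ be the size of the residue field of $k$. A root of unity $\gamma \in \ell$ of order $(q^d - 1)/(q - 1)$ has norm 1. It generates $\ell$ since its order exceeds $q^{d-1}$. So we can take for $T$ the norm one torus of $\ell/k$.
\end{proof}

We will also use two standard facts about a smooth connected projective curve $Y$ over a $p$-adic field $k$. The group $\Pic^0\, Y$ has finite index in the group of rational points of the Jacobian, so it is a Lie group over $k$ of dimension $\dim_k H^1(Y, \cO_Y)$. Restriction of line bundles from $Y$ or $Y_{\bar{k}}$ to a dense open subset has countable kernel.

\section{Conjugacy of finite subgroups}\label{S:fin}

\noindent {\it Proof of Theorem \ref{T:conj}.} Take a Levi decomposition $G = U \rtimes G_1$. The group $U(k[C])$ has a finite $G_1(k[C])$-stable central series with uniquely divisible quotients. Hence finite subgroups can be conjugated into $G_1(k[C])$, as in \cite[Corollary 3.4]{ARR}, and we may assume that $G^{\circ}$ is reductive.

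Let $\rho$ be the inclusion of $\Psi$, let $\rho_e$ be its value at the identity $e \in C(k)$, and let $Z \subset G$ be the centralizer of $\rho_e$. The transporter $E$ from $\rho_e$ to $\rho$ is a $Z$-torsor trivialized at $e$. We must show that $[n]^*E$ is trivial for some $n$.

By Proposition \ref{P:torus}, the group scheme ${}_EZ^{\circ}$ has a maximal torus. Its fiber at $e$ is a maximal $k$-torus $T$ of $Z$, so $E$ reduces to an $N_Z(T)$-torsor $E'$ trivialized at $e$. The component of $E'/T$ through the resulting $k$-point is a pointed geometrically connected finite \'etale cover of $C$, of degree $d$, say. As a pointed cover, it is uniquely isomorphic to $[d] \colon C \to C$ over $\bar{k}$, and hence also over $k$. So $[d]^*E$ reduces to a $T$-torsor $M$ that is trivial at $e$.

Finally, $\Pic\, C_{\bar{k}} = 0$ and $T(\bar{k}[C]) = T(\bar{k}) \times \Lambda$, where $\Lambda = \mathrm{Hom}(C_{\bar{k}}, T_{\bar{k}})$. Thus the class of $M$ lies in $H^1(k, \Lambda)$. This is a torsion group on which $[m]^*$ acts as multiplication by $m$, and the theorem follows. \hfill $\Box$

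\vskip2mm

We now prove the first three parts of Theorem \ref{T:FC}. Part (4) is proved in \S 5.4.

\vskip2mm

\noindent {\it Proof of Theorem \ref{T:FC}(1).} By Lemma \ref{L:hom}(2), only finitely many groups $\Psi$ occur, and for each of them there are finitely many types. By Lemma \ref{L:hom}(1) and Proposition \ref{P:nonhyp}, each type contains finitely many conjugacy classes. \hfill $\Box$

\vskip2mm

For a fixed $\Psi$, this argument works over any field of type (F).

\vskip2mm

\noindent {\it Proof of Theorem \ref{T:FC}(2).} Suppose that $[G,G]$ is anisotropic over $k(P)$ for every point $P$ at infinity. Then the adjoint group $\overline{G}$ satisfies $\overline{G}(k(P)(\!(z)\!)) = \overline{G}(k(P)[\![z]\!])$; see the proof of \cite[Proposition 2.5]{ARR}. So every morphism $C \to \overline{G}$ extends to $X$, and hence is constant. An element of finite order of $G(k[C])$ also has constant image in the torus $G/[G,G]$. As $G \to \overline{G} \times G/[G,G]$ is finite, such an element lies in $G(k)$. The group $G(k)$ has (FC) by \cite[Proposition 4.3]{ARR}, and therefore so does $G(k[C])$.

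Conversely, suppose that $[G,G]$ is isotropic over some $k(P)$. Then its universal cover has a factor $\mathrm{R}_{k_1/k}(G_1)$, where $G_1$ is absolutely almost simple and is isotropic over the residue field of a point $x$ of $X_1 = X_{k_1}$ at infinity. Let $T_1 \subset G_1$ and $\gamma_1 \in T_1(k_1)$ be given by Lemma \ref{L:elt}.

We first construct many $T_1$-torsors whose induced $G_1$-torsors are trivial away from $x$. Let $K_x$ be the completion of $k_1(X_1)$ at $x$. The nilpotent elements of $\mathrm{Lie}(G_1) \otimes K_x$ span a nonzero subspace that is stable under the Zariski-dense subgroup $G_1(K_x)$, so they span the whole Lie algebra. They are also closed under scaling. Hence we can choose nilpotent $\xi_1, \ldots, \xi_r$ whose polar parts span $H^1(X_1, \mathrm{Lie}(G_1) \otimes \cO_{X_1})$ over $k_1$. In the manner of \cite[\S 2]{Hein}, glue the trivial torsors over $X_1 \setminus \{x\}$ and over the formal disc at $x$ by
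$$
\exp(a_1\xi_1) \cdots \exp(a_r\xi_r).
$$
We obtain a versal family $\Sigma_1 \to \Bun_{G_1}$ all of whose members are trivial away from $x$. Let $\Sigma_2 \to \Bun_{T_1}$ be a versal family, and set $\Sigma = \Sigma_1 \times_{\Bun_{G_1}} \Sigma_2$. Then $\Sigma$ is smooth over $\Bun_{T_1}$ and has a $k_1$-point $s$ above the trivial torsor.

Set $T = \mathrm{R}_{k_1/k}(T_1)$, let $\gamma \in G(k)$ be the image of $\gamma_1$, and let $Z = Z_G(\gamma)$. Each point of $\Sigma(k_1)$ gives a $T$-torsor $M$ over $X$ whose induced $G$-torsor is trivial over $C$. A trivialization is a $T$-equivariant map $\varphi \colon M|_C \to G$. The function $\varphi\gamma\varphi^{-1}$ descends to an element $\gamma_M \in G(k[C])$ of finite order, and the transporter from $\gamma$ to $\gamma_M$ is the $Z$-torsor induced by $M|_C$.

By the choice of $\gamma_1$, the image of $T$ is a nontrivial central torus of the reductive group $Z^{\circ}$. So some character $\chi$ of $Z^{\circ}$, defined over a finite extension $\ell/k$, is nontrivial on $T$. The assignment $M \mapsto \chi_*M$ is a $k$-analytic map from $\Sigma(k_1)$ to the $\ell$-points of the Picard scheme of $X$. Its derivative at $s$ is a surjection onto $H^1(X, \cO_X) \otimes \mathrm{Lie}(T)$ followed by $1 \otimes d\chi$. This is nonzero because the genus is positive. Hence the $\chi_*M$ give uncountably many elements of $\Pic\, C_{\bar{k}}$.

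The map $H^1(C_{\bar{k}}, Z^{\circ}) \to H^1(C_{\bar{k}}, Z)$ has finite fibers, so we obtain uncountably many non-isomorphic transporters. By Lemma \ref{L:hom}(1), the elements $\gamma_M$ lie in uncountably many conjugacy classes, and then so do the subgroups they generate. \hfill $\Box$

\vskip2mm

\noindent {\it Proof of Theorem \ref{T:FC}(3).} The reduced divisor $D = X \setminus C$ has degree $r \geq 3$. The group $\Pic\, X$ is generated by a line bundle $\mathscr{L}$ of degree 1 or 2, so $\cO_X(D) \simeq \mathscr{L}^n$ with $r = n \geq 3$ or $r = 2n \geq 4$. Let $\pi \colon X' \to X$ be the associated cyclic cover, so that $\pi_*\cO_{X'} = \bigoplus_{i=0}^{n-1} \mathscr{L}^{-i}$, and set $C' = \pi^{-1}(C)$. The curve $X'$ is smooth and geometrically connected. Its genus $g'$ is positive since $2g' - 2 = -2n + r(n-1) \geq 0$.

For $M \in \Pic^0\, X'$, the bundle $V = \pi_*(M \oplus M)$ has determinant $\mathscr{L}^{-n(n-1)}$, which is trivial over $C$. So $V|_C$ is free of rank $2n$. The multiplication map $\mathscr{L}^{-1} \otimes V \to V$ is an isomorphism over $C$, and defines an element $\gamma_M \in \mathrm{PGL}_{2n}(k[C])$ of order $n$.

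Since $\Pic\, C_{\bar{k}} = 0$, we can write $\bar{k}[C'] = \bar{k}[C][y]$, where $y$ generates $\mathscr{L}^{-1}$ and $y^n$ is a unit of $\bar{k}[C]$. Then $\gamma_M$ is represented by multiplication by $y$. An element conjugating $\gamma_M$ to $\gamma_{M'}$ lifts to $\mathrm{GL}_{2n}(\bar{k}[C])$, and the lift intertwines $y$ and $\zeta y$, where $\zeta^n = 1$. Hence $M' \oplus M' \simeq \sigma^*(M \oplus M)$ over $C'_{\bar{k}}$ for a deck transformation $\sigma$, and so $M'^2 \simeq \sigma^*M^2$ over $C'_{\bar{k}}$. For a given $M$, this leaves only countably many $M'$. As $\Pic^0\, X'$ is uncountable, (FC) fails. \hfill $\Box$

\section{The finiteness theorems for torsors}\label{S:coh}

In \S\S 5.1--5.3, we prove Theorem \ref{T:gen}, so $k$ is a local field.

\vskip1mm

\noindent {\bf 5.1. Reduction to constant groups over open subsets of the line.} We are free to shrink $C$, since this can only enlarge the image in $H^1(K, \mathscr{G})$. So we may assume that $C$ is finite \'etale over an open subset of $\mathbb{A}^1$. By restriction of scalars and Shapiro's Lemma, we may then assume that $C \subset \mathbb{A}^1$.

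Shrinking $C$ and using Lemma \ref{L:dev}(2), we reduce to the case where $G = \mathscr{G}_K$ is connected. The quotient map from $G$ by its unipotent radical extends over an open subset of $C$. It is injective on $H^1(K, \cdot)$, because unipotent groups have trivial $H^1$ in characteristic 0. So we may assume that $G$ is reductive.

Let $G_0$ be the split $k$-group with the same root datum, and let $\overline{G}_0$ be its adjoint group. Then $G$ is the twist of $G_0$ by a torsor under $\overline{G}_0 \rtimes \Theta$, for a finite group $\Theta$ of pinned automorphisms. By Lemma \ref{L:S}, this torsor reduces to a finite $k$-subgroup $S$. Set $H = G_0 \rtimes S$. After shrinking $C$, the $S$-torsor extends to $C$, and $\mathscr{G}$ is the identity component of the twist $\mathscr{H}$ of $H$ by the induced $H$-torsor. The map $H^1(K, \mathscr{G}) \to H^1(K, \mathscr{H})$ has finite fibers, and twisting identifies $H^1(\cdot, \mathscr{H})$ with $H^1(\cdot, H)$.

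Thus it is enough to treat a $k$-group $H$ with $H^{\circ}$ reductive, and the curve $C = \Spec R$, where $R = k[t, 1/f]$ for a nonzero polynomial $f$.

\vskip1mm

\noindent {\bf 5.2. Representatives of bounded degree.} As in \cite{BHC}, we translate the problem into one about integral points on a closed orbit. Embed $H$ in $\mathrm{SL}_d$, and embed the affine variety $\Omega = \mathrm{SL}_d/H$ as a closed orbit in a representation $V$ of $\mathrm{SL}_d$. For $w \in \Omega(R)$, let $E(w)$ be the pullback of the $H$-torsor $\mathrm{SL}_d \to \Omega$. Since $R$ is a principal ideal domain, every $H$-torsor over $C$ has this form. Over a field $K' \supset K$, the torsors $E(w)$ and $E(w')$ are isomorphic if and only if $w' \in \mathrm{SL}_d(K')w$.

\begin{prop}\label{P:bound}
Let $E_1, E_2, \ldots$ be $H$-torsors over $C$. After passing to a subsequence, there exist a finite-dimensional $k$-subspace $V_0 \subset V(R)$ and points $w'_i \in \Omega(R) \cap V_0$ such that $E_i \simeq E(w'_i)$ over $K$.
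\end{prop}
\begin{proof}
For $P \in \mathbb{P}^1 \setminus C$, let $\cO_P$ be the valuation ring of the completion $K_P$. The set $H^1(K_P, H)$ is finite, so $\mathrm{SL}_d(K_P)$ has finitely many orbits on $\Omega(K_P)$. Choose $m \geq 0$ so that for every such $P$, each orbit contains a vector with a pole of order at most $m$.

Given $w \in \Omega(R)$, choose $g_P \in \mathrm{SL}_d(K_P)$ so that $g_Pw$ is such a vector. Gluing $R^d$ to the lattices $g_P^{-1}\cO_P^d$ gives a vector bundle on $\mathbb{P}^1$ with trivialized determinant. This bundle is a sum of line bundles. So there exist $h \in \mathrm{SL}_d(R)$ and a cocharacter $\lambda$ of the diagonal torus such that
$$
g_P \in \mathrm{SL}_d(\cO_P)\, h \ \ \text{for} \ \ P \neq \infty, \ \ \text{and} \ \ g_{\infty} \in \mathrm{SL}_d(\cO_{\infty})\, \lambda(t)^{-1} h.
$$
Replace $w$ by $hw$ and write $w = \sum w_{\chi}$, where $\chi$ runs through the weights of $V$. If $\deg$ denotes the order of the pole at $\infty$, we have
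\begin{equation}\label{E:deg}
f^m w \in V(k[t]) \ \ \text{and} \ \ \deg w_{\chi} \leq m + \langle \chi, \lambda \rangle.
\end{equation}
In particular, $w_{\chi} = 0$ if $\langle \chi, \lambda \rangle < -m(1 + \deg f)$.

Choose such a pair $(w_i, \lambda_i)$ for each $E_i$. Passing to a subsequence, we may assume that for each weight $\chi$, the sequence $\langle \chi, \lambda_i \rangle$ is constant, strictly increasing, or strictly decreasing. Set $\mu = \lambda_2 - \lambda_1$, so that $\langle \chi, \mu \rangle$ is zero, positive, or negative in these three cases. After discarding finitely many indices, we have $(w_i)_{\chi} = 0$ whenever $\langle \chi, \mu \rangle < 0$. So for a new variable $s$, the vector $\mu(s)w_i$ lies in $V(R[s])$. Since $\Omega$ is closed, it lies in $\Omega(R[s])$. Its value at $s = 0$ is
$$
w'_i = \sum_{\langle \chi, \mu \rangle = 0} (w_i)_{\chi} \in \Omega(R).
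$$
For the weights in this sum, the bound in (\ref{E:deg}) does not depend on $i$. So all the $w'_i$ lie in one finite-dimensional space.

By Hensel's Lemma, the torsor over $K[\![s]\!]$ defined by $\mu(s)w_i$ is the base change of its closed fiber $E(w'_i)_K$. Over $K(\!(s)\!)$, it is also the base change of $E(w_i)_K$. Finally, a torsor under a linear algebraic $K$-group that has a $K(\!(s)\!)$-point has a $K$-point \cite[Theorem 5.4]{FG}. Applying this to $\mathrm{Isom}(E(w_i)_K, E(w'_i)_K)$ completes the proof.
\end{proof}

\noindent {\bf 5.3. End of the proof of Theorem \ref{T:gen}.} Suppose that the image of $H^1(C,H)$ in $H^1(K,H)$ is infinite. By Proposition \ref{P:bound}, there are points $w_1, w_2, \ldots \in \Omega(R) \cap V_0$ that lie in pairwise distinct $\mathrm{SL}_d(K)$-orbits, with $V_0$ finite-dimensional.

Let $F$ be the ultrapower of $k$ with respect to a nonprincipal ultrafilter $\mathscr{U}$ on $\mathbb{N}$, and let $\cO \subset F$ consist of the classes of bounded sequences. This is a valuation ring containing $k$, and it satisfies the hypotheses of Theorem \ref{T:rig}. Indeed, $k$ is locally compact, so the limit along $\mathscr{U}$ identifies the residue field with $k$. The ring is henselian because a simple root of a polynomial over $k$ persists, and varies continuously, under small changes of the coefficients. The value group is divisible because for each $n$, the group $k^{\times}$ is the product of $k^{\times n}$ and a compact set.

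The sequence $(w_i)$ defines an element $w \in V_0 \otimes_k F$. Membership in $\Omega$ is expressed by polynomial equations over $k$ in the coordinates on $V_0$, so $w \in \Omega(R \otimes_k F)$. Thus $w$ defines an $H$-torsor over $C_F$. By Theorem \ref{T:rig},
$$
w = g w_0 \ \ \text{for some} \ \ w_0 \in \Omega(K) \ \ \text{and} \ \ g \in \mathrm{SL}_d(F(t)).
$$
Write the entries of $g$ as fractions with a common denominator. The conditions $\det g = 1$ and $w = gw_0$, and the nonvanishing of the denominator, amount to finitely many polynomial equations and inequations over $k$ in finitely many elements of $F$. They therefore hold componentwise for all $i$ in some member of $\mathscr{U}$. So $w_i \in \mathrm{SL}_d(K)w_0$ for infinitely many $i$, a contradiction. \hfill $\Box$

\vskip2mm

\noindent {\bf 5.4. Consequences.} {\it Proof of Theorem \ref{T:FC}(4).} As in part (1), there are finitely many groups $\Psi$ and types to consider. By Lemma \ref{L:hom}(1), the $G(K)$-conjugacy classes of homomorphisms of a given type inject into the image of $H^1(C, \mathscr{Z}) \to H^1(K, \mathscr{Z})$. This image is finite by Theorem \ref{T:gen}. \hfill $\Box$

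\vskip2mm

\noindent {\it Proof of Corollary \ref{C:good}.} Let $\mathscr{G}$ be a smooth affine $C$-group. A $\mathscr{G}$-torsor over $K$ that extends to the valuation ring of $K_v$ for every $v$ extends to $C$: one spreads it out to an open subset and patches at the remaining points (cf. \cite[Lemma 4.1.3]{Harder}). By Theorem \ref{T:gen}, there are only finitely many such torsors.

For (2), it suffices by twisting to show that the kernel is finite. After shrinking $C$, the group $G$ has a smooth affine model, and the preceding remark applies.

For (1), let $G_0$ be the split form. By the same patching, a form with good reduction extends to a reductive group scheme over $C$. Since $C$ is normal, this is the twist of $G_0$ by a torsor over $C$ under $\overline{G}_0 \rtimes \Theta$, where $\Theta$ is a finite group of automorphisms of the based root datum. The group of all such automorphisms is arithmetic, so it has (FC). Hence $\Theta$ can be taken from a finite list, and Theorem \ref{T:gen} applies to each $\overline{G}_0 \rtimes \Theta$. \hfill $\Box$

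\vskip2mm

\noindent {\bf Remark.} Corollary \ref{C:good}(1) does not extend to varieties of all dimensions, even for $k = \mathbb{C}$. Totaro \cite{Totaro} showed that $\mathrm{CH}^2(A)/2$ is infinite for a very general principally polarized complex abelian threefold $A$. By the Bloch--Ogus sequence, the unramified subgroup of $H^3(\mathbb{C}(A), \mathbb{Z}/2)$ is then infinite. Each class in $H^3$ is the invariant of an anisotropic quadratic form in $I^3$. Such a form has dimension at most 8 by the Tsen--Lang theorem, so the class is a symbol by the Arason--Pfister theorem. The unramified symbols give infinitely many groups of type $\mathsf{G}_2$ with good reduction at all prime divisors of $A$.

\vskip2mm

\noindent {\bf 5.5. Proof of Theorem \ref{T:coh}.} The set $H^1(\Ga(\bar{k}/k), G(\bar{k}[C]))$ embeds in $H^1(C,G)$, and the two coincide if $G$ is semi-simple \cite[\S 5.1, Lemma 5.2]{ARR}. So the non-hyperbolic case follows from Proposition \ref{P:nonhyp}.

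Let $C$ be hyperbolic. By restriction of scalars, it suffices to show that $H^1(C, \mathrm{PGL}_n)$ is infinite for some $n$ after a finite extension of $k$. So we may assume that the points at infinity are rational, and that $k$ contains a primitive $n$th root of unity $\zeta$ for the $n$ chosen below. We define a cyclic cover $\pi \colon X' \to X$ of degree $n$, \'etale over $C$, as follows.

If $X$ has positive genus, take $n = 2$ and $X' = X_{\ell}$, where $\ell/k$ is the unramified quadratic extension. If $X = \mathbb{P}^1$, choose the coordinate $t$ so that $X \setminus C = \{a_1, \ldots, a_n\} \subset k$, where $n \geq 3$, and let $X'$ be given by $y^n = \prod (t - a_i)$. Set $C' = \pi^{-1}(C)$. In both cases, $\Pic^0\, X'$ has larger dimension than $\Pic^0\, X$, so the group $\Pic\, C'/\pi^*\Pic\, C$ is uncountable.

Let $\sigma$ generate the Galois group of the cover, and let $\varpi$ be a uniformizer of $k$. Consider the cyclic Azumaya algebra
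$$
A = \bigoplus_{i=0}^{n-1} u^i\, k[C'], \ \ \text{where} \ \ u^n = \varpi \ \ \text{and} \ \ au = u\sigma(a).
$$
It becomes a division algebra over $K_P$ for each point $P$ at infinity. In the first case, this is because it comes from the quaternion division algebra over $k$. In the second, its residue at $P$ generates the same subgroup of $k^{\times}/k^{\times n}$ as $\varpi$, and so has order $n$. Hence the valuation at $P$ extends uniquely to $A \otimes K$. The valuation rings extend $A$ to a sheaf of orders $\mathscr{A} \supset \pi_*\cO_{X'}$ on $X$.

For $M \in \Pic\, X'$, the right $\mathscr{A}$-module $Q_M = M \otimes_{\cO_{X'}} \mathscr{A}$ is locally free of rank one. So $A_M = \mathrm{End}_A(Q_M|_C)$ is an Azumaya algebra of degree $n$ over $C$. Suppose that $A_M \simeq A_{M'}$. By Morita theory, $Q_{M'} \simeq N \otimes Q_M$ over $C$ for some $N \in \Pic\, X$. At a point at infinity, every fractional right ideal of $\mathscr{A}$ is a power of the maximal ideal. Therefore
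$$
Q_{M'} \simeq N \otimes M \otimes J \ \ \text{over} \ \ X,
$$
where $J$ is a two-sided fractional ideal of $\mathscr{A}$ that coincides with $A$ over $C$.

The automorphism of $A$ that fixes $k[C']$ and sends $u$ to $\zeta u$ preserves the valuations, and hence preserves $J$. So $J = \bigoplus u^iJ_i$ for fractional ideals $J_i$ of $\cO_{X'}$ that are trivial over $C'$. As a right $\cO_{X'}$-module, $Q_{M'}$ is thus a direct sum of line bundles of the form $\pi^*N \otimes (\sigma^j)^*M \otimes J_i$. The same decomposition for $\mathscr{A}$ shows that $M'$ is a direct summand of $Q_{M'}$. By the Krull--Schmidt theorem on the projective curve $X'$, the bundle $M'$ is isomorphic to one of these line bundles.

So the bundles $M'$ with $A_{M'} \simeq A_M$ give at most $n$ elements of $\Pic\, C'/\pi^*\Pic\, C$. Since this group is uncountable, so is $H^1(C, \mathrm{PGL}_n)$. \hfill $\Box$

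\end{document}
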